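# Counting small cycle double covers: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jooken, Seamone and Zamfirescu proved that a 4-connected planar graph with $n$ vertices and $h$ Hamiltonian cycles has at least $h/22$ cycle double covers with at most $n-1$ cycles. Their proof extends a case analysis of Seyffarth and relies on the planar case of Hajós' conjecture. We replace the case analysis by one construction, and we prove the planar case of Hajós' conjecture in about a page. The resulting proof is self-contained, gives $h/5$ in place of $h/22$, and extends to all planar graphs.

## 1. Introduction

Graphs are finite and simple, and $n$ denotes the number of vertices. A *cycle* is a connected 2-regular graph. A graph is *even* if all its degrees are even. A *cycle double cover* (CDC) is a multiset of cycles covering every edge exactly twice. It is *small* if it has at most $n-1$ members.

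### Known results

Bondy [1] conjectured that every 2-edge-connected graph has a small CDC. Oum's account [10] of the 2026 proof of the cycle double cover conjecture still lists this strengthening as a conjecture. Seyffarth [12] proved it for 4-connected planar graphs. Jooken, Seamone and Zamfirescu [7, Theorem 1] showed that such a graph with $h$ Hamiltonian cycles has at least $h/22$ small CDCs. I know of no better bound and no other proof.

The proof in [7] has two parts.

The first part colours the faces of the graph using a Hamiltonian cycle and examines a vertex $v$ of degree 4 or 5. For odd $n$ there are four configurations, according to the degree of $v$ and to whether the two cycle edges at $v$ share a face. Two are treated in [7], and the other two are quoted from [12].

The second part, also quoted, is the planar case of Hajós' conjecture (Theorem 2 below). It is due to Tao Jiang [6]. Seyffarth [11] gave another proof. Fan and Xu [3] generalised it, using four operations that transform a counterexample into one with at most one vertex of degree less than six. (My descriptions of [12] and [3] follow [7] and [4], respectively.)

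### What is new

We prove both of the following theorems in full.

**Theorem 1.** *Every planar graph with $h$ Hamiltonian cycles has at least $h/5$ small CDCs.*

**Theorem 2** (Tao Jiang [6]). *The edges of an even planar graph with $n\ge1$ vertices can be decomposed into at most $\lfloor (n-1)/2\rfloor$ cycles.*

There are three simplifications.

1. One construction replaces the four configurations. It uses neither faces nor the cyclic order of the edges at $v$.
2. The final count looks only at the cycles through $v$. This improves 22 to 5.
3. Theorem 2 follows by repeatedly removing one cycle and two vertices. The cycle is a shortest suitable cycle through the two vertices, with at most two local detours.

Sections 2 and 3 prove the theorem of [7] with the better constant. Section 4 is needed only to drop 4-connectivity. It yields Bondy's conjecture for all Hamiltonian planar graphs, which I have not seen stated before.

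Several ideas are borrowed. Covering the graph by three even subgraphs, suppressing a vertex in one and doubling an edge in another, is the method of [12] and [7]. Reducing at two vertices of small degree is the strategy of [3]. Our detour is closely related to a reduction of Granville and Moisiadis [5] at vertices of degree 4.

### Conventions

Apart from elementary properties of plane drawings, we use three textbook facts:

- A planar graph with $n\ge3$ has at most $3n-6$ edges.
- $K_{3,3}$ is not planar.
- In a 2-connected graph, any two elements (vertices or edges) lie on a common cycle.

To *suppress* a vertex of degree 2, delete it and join its two neighbours by a new edge. To suppress an isolated vertex, delete it. We suppress vertices only when no parallel edges arise. Suppression preserves planarity and evenness. A cycle decomposition of the new graph gives one of the old graph with the same number of cycles.

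## 2. From Hamiltonian cycles to small covers

Call a vertex *light* if it has degree at most 3, or if it has degree at most 5 and lies in no $K_4$.

A 4-connected planar graph contains no $K_4$. Indeed, a fifth vertex would lie in a face of the $K_4$, and the triangle bounding that face would separate it from the remaining vertex of the $K_4$. So in such a graph every vertex of minimum degree is light, and the next proposition gives Theorem 1 for 4-connected graphs.

**Proposition 3.** *Let $G$ be a planar graph with $h\ge1$ Hamiltonian cycles and a light vertex $v$ of degree $d$. Then $G$ has at least $h/d$ small CDCs.*

*Proof.* Let $H$ be a Hamiltonian cycle, and call the edges outside $H$ *chords*. We construct a small CDC that contains either

- **(a)** the cycle $H$, or
- **(b)** the two cycles of $H+e$ through $e$, for some chord $e$ at $v$.

**Three even subgraphs.** Let $F$ be any set of an even number of edges at $v$. Start with the spanning subgraph formed by $F$ and all chords not at $v$. Write the path $H-v$ as $p_1\dots p_{n-1}$. For $i=1,\dots,n-2$ in turn, add the edge $p_ip_{i+1}$ if $p_i$ currently has odd degree.

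In the resulting graph $X$, only $p_{n-1}$ could have odd degree. The degree sum is even, so $X$ is even. Hence the symmetric difference $Y=X\triangle H$ is even too. Call a chord *missed* if it is incident with $v$ and is not in $F$. A missed chord lies in none of $H,X,Y$, and every other edge of $G$ lies in exactly two of them.

**Even order.** Let $F$ consist of all chords at $v$, together with one edge of $H$ at $v$ if parity requires it. No chord is missed. Applying Theorem 2 to $X$ and $Y$ and adding $H$ gives a CDC of type (a) with at most $1+2\cdot\frac{n-2}{2}=n-1$ members.

**Odd order, $n=2k+1$.** If $d\le3$, let $F=\emptyset$. Otherwise take three neighbours of $v$ that include the other ends of all $d-2$ chords at $v$. Since $v$ lies in no $K_4$, two of the three, say $x$ and $y$, are nonadjacent. Let $F=\{vx,vy\}$.

With this choice, at most one chord is missed, and $v$ can be suppressed in $X$. Suppression leaves $2k$ vertices, so Theorem 2 decomposes $X$ into at most $k-1$ cycles.

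If no chord is missed, decompose $Y$ into at most $k$ cycles. Together with $H$ and the cycles of $X$, these form a CDC of type (a).

If the chord $e=vz$ is missed, add to $Y$ a new vertex $s$ and the triangle $vzs$. The new graph is simple and even. It is planar, because the path $vsz$ can be drawn alongside $e$. It has $2k+2$ vertices, so it still decomposes into at most $k$ cycles. Take these cycles together with $H$ and the cycles of $X$.

- If the triangle $vzs$ is not one of the cycles, then $e$ and the path $vsz$ lie on different cycles. Replace that path by $e$. This gives a CDC of type (a).
- If the triangle is one of the cycles, replace it and $H$ by the two cycles of $H+e$ through $e$. This gives a CDC of type (b).

In each case the CDC has at most $1+(k-1)+k=n-1$ members.

**Counting.** It remains to show that a fixed CDC arises from at most $d$ Hamiltonian cycles $H$. Exactly $d$ of its members, counted with multiplicity, pass through $v$. Suppose that $t$ of them are Hamiltonian. Then (a) holds for at most $t$ cycles $H$.

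In (b), the edge $e$ determines $H$ as the symmetric difference of the two members containing $e$, and neither of these members is Hamiltonian. Each of the $d-t$ non-Hamiltonian members through $v$ uses two edges at $v$. So at most $d-t$ edges at $v$ lie in two such members, and (b) holds for at most $d-t$ cycles $H$. The total is at most $d$. ∎

## 3. Proof of Theorem 2

**Lemma 4.** *Let $G$ be a 2-connected even planar graph. Let $u,v$ be distinct nonadjacent vertices of degree at most 4 with at most three common neighbours. Then there is a cycle $C$ through $u$ and $v$ such that suppressing both $u$ and $v$ in $G-E(C)$ creates no parallel edges.*

*Proof.* Throughout, $w$ stands for either of $u,v$. Call $w$ *split* if it has degree 4 and its neighbours can be divided into two pairs with no edge from one pair to the other. Fix such a division for each split vertex. A cycle through $u$ and $v$ is *admissible* if, at each split vertex, it uses one edge to each pair.

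An admissible cycle exists. To see this, replace each split vertex by two adjacent vertices, each joined to one of the pairs. This preserves 2-connectivity. Take a cycle that contains, for each $w$, the new edge if $w$ is split and the vertex $w$ otherwise. Then contract the new edges.

For an admissible cycle $Z$, let $L_w$ be the set of neighbours of $w$ in $G-E(Z)$. It is empty or a pair. Call $w$ *bad* if $L_w$ is a pair of vertices adjacent in $G$. A split vertex is never bad.

Choose an admissible cycle $Z$ of minimum length and, subject to that, with the fewest bad vertices. It has three properties.

**(1)** *$L_u$ and $L_v$ are not the same pair.*

If both equal $\{c,d\}$, then the 4-cycle $ucvd$ is admissible. So $Z$ is also a 4-cycle, and $u,v$ have four common neighbours, contrary to hypothesis.

**(2)** *If $w$ is bad, then $L_w$ is disjoint from $V(Z)$.*

Otherwise a chord at $w$ divides $Z$ into two shorter cycles through $w$. One of them contains the other vertex of $\{u,v\}$ together with both its edges in $Z$. That cycle is admissible because $w$ is not split, contradicting the choice of $Z$.

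**(3)** *If both $u$ and $v$ are bad, then $L_u\cap L_v=\emptyset$.*

Neither vertex is split, so every cycle through both is admissible. Suppose $c\in L_u\cap L_v$. By (2), the path $ucv$ can replace either $u$–$v$ path of $Z$. Hence both paths have length 2, say $Z=uavb$. Write $L_v=\{c,d\}$, so that $cd$ is an edge. The sets $\{u,v,d\}$ and $\{a,b,c\}$ do not form a $K_{3,3}$, so we may assume that $d$ is not adjacent to $a$. Then $v$ is not bad for the 4-cycle $ucvb$, contradicting the choice of $Z$.

**Detours.** Let $w$ be bad. Since $w$ is not split, some $c\in L_w$ is adjacent to a vertex $b$ with $wb\in E(Z)$. Write $L_w=\{c,d\}$, and

$$\text{replace the edge } wb \text{ of } Z \text{ by the path } w\,d\,c\,b.$$

Do this at each bad vertex. By (2) and (3), the result is a cycle $C$.

Now suppress $u$ and $v$ in $G-E(C)$. If $w$ is bad, its suppression creates the edge $bc$, which was removed with $C$. If $w$ is not bad, its suppression creates either no edge or an edge on the pair $L_w$, which is nonadjacent in $G$. So no new edge is parallel to an edge of $G-E(C)$.

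Finally, if two new edges are created, they have different pairs of ends. If neither vertex is bad, this is (1). If exactly one is bad, then exactly one of the two pairs is adjacent in $G$. If both are bad, the edge created at $u$ has an end in $L_u$, and by (2) and (3) that end is not a neighbour of $v$. ∎

*Proof of Theorem 2.* We use induction on $n$. If $n\le2$, there are no edges, so let $n\ge3$.

If $G$ is not 2-connected, it is the union of two edge-disjoint subgraphs of orders $n_1,n_2<n$ that share at most one vertex. Both are even, since no graph has exactly one vertex of odd degree. By induction, at most $\frac{n_1-1}{2}+\frac{n_2-1}{2}\le\frac{n-1}{2}$ cycles suffice.

So let $G$ be 2-connected. If it has vertices $u,v$ as in Lemma 4, remove $E(C)$ and suppress $u$ and $v$. By induction, at most $1+\frac{n-3}{2}=\frac{n-1}{2}$ cycles suffice.

Suppose that there is no such pair, and let $S$ be the set of vertices of degree 2 or 4. Then any two nonadjacent vertices of $S$ have the same four neighbours. Also
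$$\sum_{w\in S}(6-\deg w)\ \ge\ 6n-2|E(G)|\ \ge\ 12. \tag{$*$}$$

If some vertex has degree 2, it is adjacent to all other vertices of $S$, so $|S|\le3$. By $(*)$, $S$ consists of three vertices of degree 2. They are pairwise adjacent, so $G$ is a triangle, and one cycle suffices.

Otherwise $(*)$ gives $|S|\ge6$. Each vertex of $S$ is nonadjacent to at most one other vertex of $S$, since three vertices with the same four neighbours would give a $K_{3,3}$. Hence $|S|=6$, and each vertex of $S$ has all four neighbours in $S$. So $G$ is $K_6$ minus a perfect matching, say $\{14,25,36\}$. This graph decomposes into the two cycles $123546$ and $134265$. ∎

## 4. Dropping 4-connectivity

Theorem 1 is trivial when $h=0$, and a Hamiltonian graph is connected. By Proposition 3, it remains to prove the following.

**Lemma 5.** *Every connected planar graph has a light vertex.*

*Proof.* If there is no $K_4$, take a vertex of minimum degree. Otherwise fix a plane drawing. Every $K_4$ is drawn as a triangle with the fourth vertex inside. Choose a triangle $T$ with the smallest positive number $k$ of vertices inside it.

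At most $3(k+3)-6-3=3k$ edges meet these $k$ vertices, and at least one of those edges has an end on $T$. So some vertex $v$ inside $T$ has degree at most 5.

If $v$ lies in no $K_4$, it is light. Otherwise that $K_4$ lies in the closed disc bounded by $T$. By minimality its outer triangle is $T$, so $v$ is its inner vertex. By minimality again, its three triangles at $v$ have no vertices inside. Thus $v$ has degree 3 and is light. ∎

This completes the proof of Theorem 1.

**Consequences.** The bounds of [7, Corollary 1] follow as they do there, by inserting known lower bounds on $h$. The number of Hamiltonian cycles, and hence the number of small CDCs, is

- $\Omega(n)$ for 4-connected planar graphs [2];
- $\Omega(n^2)$ for 4-connected planar triangulations [8];
- $2^{\Omega(n)}$ for 4-connected planar triangulations with at most $n/324$ vertex cuts of size 4 [9].
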